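\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cdp}{\chi_{\mathrm{DP}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The correspondence chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In correspondence colouring, an adversary decides, edge by edge, which pairs of
colours are in conflict, and a conflict-free colouring must then be found. We
determine how many colours this requires on the random graph $G(n,p)$, up to an
absolute constant factor. For every $p=p(n)$, the correspondence chromatic
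number has, with high probability, the same order as the ordinary chromatic
number. In particular it is $\Theta(n/\log n)$ for fixed $0<p<1$. This proves a
conjecture of Dvo\v{r}\'ak and Yepremyan, who obtained the upper bound
$O(n/\sqrt{\log n})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Colouring random graphs is one of the oldest topics in probabilistic
combinatorics. The chromatic number $\chi$ of $G(n,p)$ was found asymptotically
by Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc}. Several stronger colouring
notions have the form ``for all constraints, there exists a colouring'', and one
would like to know what the universal quantifier costs on a random instance. For
list colouring, Alon, Krivelevich and Sudakov \cite{AKS} showed that it costs at
most a constant factor when $2<np\le n/2$. Wang and Zeng \cite{WZ} recently
proved that this factor is $1+o(1)$ whenever $np\to\infty$.

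This paper concerns \emph{correspondence colouring}, or DP-colouring, introduced
by Dvo\v{r}\'ak and Postle \cite{DP}. Every vertex has $k$ colours of its own.
The adversary places on each edge a matching between the colours of its ends,
and matched colours cannot both be used. The least $k$ for which a colouring
always exists is denoted by $\cdp$. This parameter can be far larger than the
list chromatic number: Bernshteyn \cite{B16} showed that average degree $d$
forces $\cdp=\Omega(d/\ln d)$, even in bipartite graphs.

Matching upper bounds $O(\Delta/\ln\Delta)$ in terms of the maximum degree are
known for triangle-free graphs \cite{B19}, for graphs with sufficiently sparse
neighbourhoods \cite{DKPS}, and for $K_r$-free graphs with $r$ fixed \cite{OAI}.
None of them applies to $G(n,1/2)$, whose neighbourhoods are dense and whose
cliques have logarithmic size. Motivated by the linear Hadwiger conjecture for
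correspondence colouring, Dvo\v{r}\'ak and Yepremyan \cite{DY} proved that
$\cdp(G(n,p))=O(n/\sqrt{\ln n})$ with high probability for fixed $0<p<1$. This
is the best bound we know of in the literature. They conjectured that the true
order is $n/\ln n$.

Two extreme cases support the conjecture. If all matchings are the identity, we
recover ordinary colouring. If the matchings are random, then $O(n/\ln n)$
colours suffice even for the complete graph \cite{DY}. The two cases are
colourable for quite different reasons, and an adversary who has seen the graph
can mix them at will. We show that no mixture gains more than a constant factor.
Throughout, $q=1-p$, and ``w.h.p.'' means with probability tending to $1$ as
$n\to\infty$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $p=p(n)\in[0,1]$, the
random graph $G=G(n,p)$ satisfies w.h.p.
\[
\chi(G)\le\cdp(G)\le C\,\chi(G).
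\]
Moreover, if $n^{-1/1000}\le p\le 1-n^{-1/1000}$, then w.h.p.
\[
\frac13\cdot\frac{n\ln(1/q)}{\ln n}\ \le\ \cdp(G)\ \le\
2\cdot10^{6}\cdot\frac{n\ln(1/q)}{\ln n}.
\]
\end{theorem}

The adversary has far more choices than there are graphs, so a union bound over
those choices is hopeless. We count certificates instead, as do Creignou, Daud\'e, Egly
and Rossignol \cite{CDER} for random formulas with prefix $\forall\exists$. They
show that a false formula contains a local certificate, a pure bicycle, which
retains only a small part of the universal assignment. They then apply the first
moment method to certificates. We
borrow this general idea, though none of their statements.
Our certificates, called \emph{witnesses}, are labellings of the vertices by
vectors that predict adjacency better than chance.

To produce them, we colour the vertices one at a time according to evolving
weights. Each chosen colour destroys the colours matched with it. We compensate
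by raising the weights of similar colours at \emph{non-neighbours} of the
coloured vertex. If this cannot be done, convex duality yields a witness. If it
can always be done, the colouring can be completed. Three further ingredients
have earlier sources. Weights controlled by entropy and rescaled at random go
back to Johansson \cite{Joh}. The duality step is modelled on proofs of the
dense model theorem \cite{Gow,RTTV}. Dimension reduction followed by counting
was used by Ben-David, Eiron and Simon \cite{BES} to show that most sign
matrices cannot be realised with a large margin.

Section~\ref{sec:cert} introduces witnesses, states that they are necessary for
uncolourability, and counts them. Section~\ref{sec:first} gives the lower bound
and treats the extreme values of $p$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, apart from one proposition on compensation, whose proof
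occupies Section~\ref{sec:tech}.

\section{Uncolourable covers}\label{sec:cert}

\subsection{Covers and witnesses}

Let $G$ be a graph on a set $V$ of $n$ vertices. We put $G_{uv}=1$ if $uv$ is an
edge, and $G_{uv}=0$ otherwise.

\begin{definition}
A \emph{$k$-fold cover} of $G$ is a graph $H$ whose vertex set is partitioned
into independent sets $L(v)$, $v\in V$, of size $k$. The edges between $L(u)$
and $L(v)$ form a matching, which is empty unless $G_{uv}=1$. A
\emph{colouring} is an independent set of $H$ that meets every $L(v)$ exactly
once. The number $\cdp(G)$ is the least $k$ such that every $k$-fold cover of
$G$ has a colouring.
\end{definition}

The vertices of $H$ are called \emph{colours}, and the sets $L(v)$ are called
\emph{lists}. We write $\pi(x)=v$ if $x\in L(v)$, and $x\sim y$ for adjacency in
$H$. During a colouring procedure, a colour is \emph{legal} if it is adjacent to
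no colour chosen so far. Each choice makes at most one colour illegal in any
other list. Hence $\cdp(G)\le n$, and $\cdp(G)\le j+1$ if $G$ is $j$-degenerate.
Identity matchings show that $\chi(G)\le\cdp(G)$.

From now on $n$ is sufficiently large, and implicit constants are absolute. Put
\[
\theta=n^{1/1000},\qquad \eps=\theta^{-14},\qquad B=\theta^{50}=n^{1/20}.
\]
We say that $p$ is in the \emph{central range} if $1/\theta\le p\le1-1/\theta$.
For such $p$ we set
\begin{equation}\label{eq:Dk}
D=\frac{\ln\theta}{200\ln(e/q)},\qquad k=\Bigl\lceil\frac{4np}{D}\Bigr\rceil .
\end{equation}
Since $1/q\le\theta$ and $p\ln(e/q)\le2\ln(1/q)$, we have
\begin{equation}\label{eq:range}
\frac1{400}\le D\le\ln\theta,\qquad
\frac n{\theta^2}\le k\le2\cdot10^6\,\frac{n\ln(1/q)}{\ln n}.
\end{equation}
Finally, with $s_+=\max(s,0)$, define $\Phi:\mathbb R^2\to[0,1]$ by
\[
\Phi(s,t)=\min\Bigl\{1,\ \frac{s_+}{\max(t,\eps)}\Bigr\}.
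\]
This function is $(1/\eps)$-Lipschitz in each variable.

\begin{definition}
A \emph{labelling} gives each $u\in V$ two numbers $r_u,r'_u\in[0,1]$ and four
vectors $a_u,a'_u,b_u,b'_u$ of norm at most $B$, in a Euclidean space of
arbitrary dimension. Its \emph{matrix} is
\[
M_{uv}=r_u\,r'_v\,\Phi\bigl(\ip{a_u}{b_v},\ip{a'_u}{b'_v}\bigr).
\]
The labelling is a \emph{witness} for $(G,p)$ if
$\sum_{u\ne v}(G_{uv}-p)M_{uv}>n^2/B$.
\end{definition}

This definition does not mention any cover. The next proposition, which is
deterministic, therefore removes the universal quantifier from the problem. It
is proved in Sections~\ref{sec:main} and~\ref{sec:tech}.

\begin{proposition}\label{prop:cert}
Let $p$ be in the central range, and let $k$ be given by \eqref{eq:Dk}. If $G$
has maximum degree at most $2np$ and $\cdp(G)>k$, then $(G,p)$ has a witness.
\end{proposition}

\subsection{Counting witnesses}

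\begin{proposition}\label{prop:count}
There is a set $\mathcal M\subset[0,1]^{V\times V}$ with
$|\mathcal M|\le\exp(n^{1.6})$ such that the matrix of every labelling is,
entrywise, within $1/(2B)$ of a member of $\mathcal M$.
\end{proposition}

\begin{proof}
We use the Johnson--Lindenstrauss lemma \cite{JL} in its inner product form.
Given $j\ge2$ vectors and $0<\eta<1$, there is a linear map $T$ into
$\mathbb R^\ell$, with $\ell=O(\eta^{-2}\ln j)$, such that
$|\ip{Tx}{Ty}-\ip xy|\le\eta\|x\|\|y\|$ for all $x,y$ among these vectors.

Apply it to the $4n$ vectors of a labelling, with $\eta=B^{-5}$. Then
$\ell=O(n^{1/2}\ln n)$, the images have norm at most $2B$, and inner products
change by at most $B^{-3}$. Next, round the coordinates of the images and the
numbers $r_u,r'_u$ down to multiples of $1/n$. Inner products change by a
further $O(B\sqrt\ell/n)\le B^{-3}$. As $1/\eps\le B$, each entry $M_{uv}$ has
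changed by at most $4B^{-2}+2/n\le1/(2B)$.

The rounded data consist of $O(n\ell)$ numbers, each with $O(Bn)$ possible
values. This gives $\exp(O(n^{3/2}\ln^2n))$ matrices.
\end{proof}

\section{First estimates}\label{sec:first}

Outside the central range, Theorem~\ref{thm:main} follows from standard
arguments and a known result. The latter is a special case of the bound of
Davies, Kang, Pirot and Sereni for graphs with sparse neighbourhoods. It is not
used in the central range.

\begin{theorem}[\cite{DKPS}]\label{thm:sparse}
For every $\eta>0$ there is $C_\eta$ with the following property. If
$\Delta\ge2$, a graph has maximum degree at most $\Delta$, and each of its
neighbourhoods spans at most $\Delta^{2-\eta}$ edges, then
$\cdp\le C_\eta\Delta/\ln\Delta$.
\end{theorem}

\begin{proposition}\label{prop:first}
Let $G=G(n,p)$.
\begin{itemize}
\item In the central range, w.h.p.\ $\chi(G)\ge n\ln(1/q)/(3\ln n)$.
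\item Outside the central range, w.h.p.\ $\cdp(G)=O(\chi(G))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $j=\lceil2\ln n/\ln(1/q)\rceil+2$. The expected number of independent
$j$-sets is at most $(nq^{(j-1)/2})^j\le q^{j/2}\le1/n$. So w.h.p.\ the
independence number is at most $2\ln n/\ln(1/q)+2$. In the central range
$\ln n/\ln(1/q)\ge1000$, and the first assertion follows. If $q<1/\theta$, then
by monotonicity the independence number is w.h.p.\ at most $2002$, and so
$\cdp(G)\le n\le2002\,\chi(G)$.

Now let $p<1/\theta$ and $d=np$. Suppose first that $d\ge d_0$, where $d_0$ is a
large constant. With $j=\lceil3(\ln d)/p\rceil$, the expected number of
independent $j$-sets is at most $(en/j)^je^{-pj(j-1)/2}\le2^{-j}$. Hence w.h.p.\
$\chi(G)\ge d/(3\ln d)$, and we must show that $\cdp(G)=O(d/\ln d)$.

If $d\ge\ln^2n$, Chernoff's bound shows that w.h.p.\ all degrees are at most
$2d$ and all codegrees are at most $6dp+5\ln n$. Since $p\le d^{-1/1000}$,
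Theorem~\ref{thm:sparse} applies with $\Delta=2d$ and $\eta=1/2000$.

If $d_0\le d<\ln^2n$, then w.h.p.\ three properties hold.
\begin{enumerate}
\item No vertex lies in two triangles. Indeed, the expected number of such
configurations is $O(d^6/n)$.
\item At most $n/d^2$ vertices have degree above $2d$. Their number has mean at
most $ne^{-d/3}$ and, by the Efron--Stein inequality, variance $O(nd)$.
\item Every set of $x\le2n/d^2$ vertices spans at most $3x$ edges. The failure
probability is at most
$\sum_x[(en/x)(e\,xp/6)^3]^x\le\sum_x(2xd/n)^x=o(1)$.
\end{enumerate}
Start from the vertices of degree above $2d$, and repeatedly add any vertex that
has at least $7$ neighbours in the current set. By properties 2 and 3, fewer
than $\lfloor n/d^2\rfloor$ vertices are added, and the final set $X$ induces a
$6$-degenerate graph. Colour $X$ first. Every other vertex loses at most $6$
colours, and Theorem~\ref{thm:sparse} applies to $G-X$ with $\Delta=2d$.

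Finally, if $d<d_0$, comparison with $d=d_0$ gives $\cdp(G)=O(1)$ w.h.p.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{The first moment inequality}

Let $p$ be in the central range and $G=G(n,p)$. If $(G,p)$ has a witness, then
by Proposition~\ref{prop:count} some $M\in\mathcal M$ satisfies
$\sum_{u\ne v}(G_{uv}-p)M_{uv}>n^2/(2B)$. For fixed $M$, the left side is a sum
of $\binom n2$ independent centred variables, each confined to an interval of
length at most $2$. By Hoeffding's inequality the event has probability at most
$\exp(-n^2/(4B^2))$. Proposition~\ref{prop:cert} and Chernoff's bound for the
degrees now give
\[
\Pr\bigl(\cdp(G)>k\bigr)\le ne^{-np/3}+\exp\bigl(n^{1.6}-n^{1.9}/4\bigr)=o(1).
\]
Together with \eqref{eq:range} and Proposition~\ref{prop:first}, this proves
Theorem~\ref{thm:main}.

It remains to prove Proposition~\ref{prop:cert}. For the rest of the paper, fix
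$p$ in the central range and a graph $G$ of maximum degree at most $2np$ such
that $(G,p)$ has no witness. Fix also a $k$-fold cover $H$ of $G$. We will find
a colouring of $H$.

\subsection{Compensating for destroyed colours}

Let $\omega\ge0$ be a function on the colours, with support $\Omega$. We call it
\emph{admissible} if
\begin{equation}\label{eq:adm}
\max\omega\le\frac{\theta^7}{n},\qquad \sum_x\omega_x\le2n,\qquad
\sum_{y\sim x}\omega_y\le D\quad\text{for all }x\in\Omega .
\end{equation}
For functions on $\Omega$, put
\[
\ip f{f'}=\sum_{x\in\Omega}\omega_xf(x)f'(x),\qquad
(Af)(x)=\sum_{y\in\Omega,\ y\sim x}\omega_yf(y).
\]
The operator $A$ is self-adjoint, and $\|A\|\le D$ by \eqref{eq:adm}. For
$z\in\Omega$, let $I_z$ be the indicator of the set of neighbours of $z$ in
$\Omega$.

Choosing the colour $z$ destroys the weight carried by $I_z$. The following
result lets us put weight back on colours that stay legal, so that weighted
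degrees hardly notice the change.

\begin{proposition}\label{prop:comp}
For every admissible $\omega$ there are functions $g_z:\Omega\to[0,1/q]$,
$z\in\Omega$, such that:
\begin{itemize}
\item[(a)] $g_z(y)=0$ if $\pi(z)$ and $\pi(y)$ are equal or adjacent in $G$;
\item[(b)] $\sum_z\omega_zg_z(y)\le D$ for every $y\in\Omega$;
\item[(c)] each $g_z$ is nonzero on at most $\theta^{16}$ colours of any one
list;
\item[(d)] $\sum_z\omega_z\|A(g_z-I_z)\|^2\le3\eps Dn$.
\end{itemize}
\end{proposition}

This is the only place where the absence of witnesses is used. The proof is
deferred to Section~\ref{sec:tech}.

\subsection{The colouring process}

Put $\lambda=\theta/k$, so that $\lambda\le\theta^3/n$ by \eqref{eq:range}. The
process maintains a set $U\subset V$ of vertices not yet drawn, a partial
colouring, and two numbers $w(x)\ge0$ and $\delta(x)$ for each colour $x$. All
vertices outside $U$ are coloured. The uncoloured vertices of $U$ are called
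\emph{open}. We write
\[
N=|U|,\qquad \omega=\frac nN\,w .
\]
Initially $U=V$, $w\equiv1/k$ and $\delta\equiv0$. Rounds are performed as long
as $N>n/\theta^4$. The following properties will hold between rounds.
\begin{itemize}
\item[(I1)] Every colour of positive weight is legal and belongs to an open
vertex.
\item[(I2)] Every colour $x$ of positive weight satisfies $w(x)\le\lambda$,
$|\delta(x)|\le D/2$ and $\sum_{y\sim x}\omega_y\le D/2+\delta(x)$.
\item[(I3)] Every open vertex $u$ satisfies $1/4\le w(L(u))\le2$.
\end{itemize}
They hold initially because $2np/k\le D/2$. They imply that $\omega$ is
admissible at the start of each round, so Proposition~\ref{prop:comp} provides
functions $g_z$. In the description of a round, $N$, $\Omega$, $A$ and
$\|\cdot\|$ refer to its start, and expectations are conditional on the past.

To \emph{withdraw} a colour of positive weight means to set its weight to zero.
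We keep a record $\hat w$ of the weights: $\hat w(x)=w(x)$ until $x$ is
withdrawn, and afterwards $\hat w(x)$ stays equal to the weight just before
withdrawal. We define $\hat\omega$ from $\omega$ in the same way. Thus
$\hat\omega\ge\hat w$. Let
\[
\phi(s)=\Bigl(s+\frac1k\Bigr)\ln(1+ks),\qquad
W_u=\sum_{y\in L(u)}\hat w(y),\qquad S_u=\sum_{y\in L(u)}\phi(\hat w(y)).
\]
A round has four steps.

\medskip\noindent\emph{Step (i): drawing.} Draw $v$ uniformly from $U$ and
remove it from $U$. If $v$ was open, give it the colour $z\in L(v)$ with
probability $w(z)/w(L(v))$, and put $h=g_z-I_z$. Otherwise put $h=0$.

\medskip\noindent\emph{Step (ii): updating.} For $y\in\Omega$ let
$\bar h(y)=\EE[h(y)\mid v\ne\pi(y)]$, and multiply $w(y)$ by
\[
m(y)=
\begin{cases}
\dfrac{1+h(y)}{1+\bar h(y)}&\text{if }\pi(y)\ne v,\\[2mm]
0&\text{if }\pi(y)=v.
\end{cases}
\]
This multiplies $\omega$ by $\mu=\frac N{N-1}\,m$. Put $\xi=A(\mu-1)$, and add
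$\xi(x)$ to $\delta(x)$ for each $x\in\Omega$.

\medskip\noindent\emph{Step (iii): trimming.} Call a colour of positive weight
\emph{heavy} if $w(x)>\lambda$, and \emph{deviant} if $|\delta(x)|>D/2$.
Withdraw all heavy and all deviant colours.

\medskip\noindent\emph{Step (iv): repairing.} Declare an open vertex $u$
\emph{damaged} if one of the following holds:
\begin{itemize}
\item[(D1)] $|W_u-1|>1/4$;
\item[(D2)] $S_u>\frac18\ln\theta$;
\item[(D3)] the colours of $L(u)$ withdrawn so far as deviant have total
$\hat w$-weight above $1/8$.
\end{itemize}
If more than $n/\theta^4$ vertices have been declared damaged since the
beginning, abort. Otherwise give the newly damaged vertices arbitrary legal
colours, one after another. Withdraw all colours of positive weight that lie in
their lists or are adjacent to the colours just chosen.

\medskip
We record some consequences of (I3). A given colour $z$ is chosen in Step (i)
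with probability at most $4w(z)/N=4\omega_z/n$. Given that $v$ differs from a
fixed vertex, this probability is at most $5\omega_z/n$. By \eqref{eq:adm} and
(b),
\begin{equation}\label{eq:h}
|\bar h(y)|\le\EE\bigl[\,|h(y)|\bigm|v\ne\pi(y)\bigr]\le\frac{10D}n .
\end{equation}
Also $-1\le h\le\theta$. Hence $m$ is well defined, $0\le m\le\mu\le2\theta$,
and
\begin{equation}\label{eq:mean}
\EE[m(y)\mid v\ne\pi(y)]=1,\qquad \EE\,\mu(y)=1,\qquad \EE\,\xi(x)=0 .
\end{equation}

\begin{claim}\label{cl:inv}
If the process does not abort, then it maintains (I1)--(I3), and its output
extends to a colouring of $H$.
\end{claim}

\begin{proof}
A vertex that is open at the start of a round has at least
$1/(4\lambda)\ge n/(4\theta^3)$ legal colours. It loses at most $1+n/\theta^4$
of them during the round. So Step (iv) can always be carried out.

By (a), $h=-1$ on the neighbours of the colour chosen in Step (i), and they
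receive weight zero. With the withdrawals in Step (iv), this gives (I1). The
update adds exactly $\xi(x)$ to $\sum_{y\sim x}\omega_y$, and withdrawals can
only decrease this sum. With Step (iii), this gives (I2).

Let $u$ be open at the end of a round, so that (D1)--(D3) all fail. Then
$w(L(u))\le W_u\le5/4$. We have $\phi\ge0$, and $\phi(s)\ge s\ln\theta$ for
$s>\lambda$. So the heavy colours withdrawn from $L(u)$ have total
$\hat w$-weight at most $S_u/\ln\theta\le1/8$. The deviant ones contribute at
most $1/8$. Each repair withdraws at most one colour from $L(u)$, of weight at
most $\lambda$, so repairs contribute at most $\lambda n/\theta^4\le1/\theta$.
Therefore $w(L(u))\ge3/4-1/8-1/8-1/\theta\ge1/4$, which is (I3).

When the process stops, at most $n/\theta^4$ vertices are open, and each has at
least $n/(4\theta^3)$ legal colours. They can be coloured greedily.
\end{proof}

\subsection{Damaged vertices are rare}

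The first two kinds of damage are controlled one vertex at a time.

\begin{claim}\label{cl:D12}
With probability $1-o(1)$, no open vertex ever satisfies (D1) or (D2).
\end{claim}

\begin{proof}
Fix $u$. We follow $W_u$ and $S_u$, declaring their increments to be zero in the
round in which $u$ is drawn and in all rounds at whose start $u$ is not open.
Withdrawals change neither quantity. By \eqref{eq:mean}, $W_u$ is a martingale
started at $1$.

Consider a round at whose start $u$ is open, and condition on $v\ne u$. Since
$\phi''(s)\le1/s$, the function $s\ln s-\phi(s)$ is convex. For
$y\in L(u)\cap\Omega$, Jensen's inequality gives
\[
\EE\,\phi\bigl(w(y)m(y)\bigr)-\phi(w(y))\le w(y)\,\EE[m(y)\ln m(y)].
\]
Put $X=1+h(y)$ and $\bar X=\EE X$. As $\bar X\ln\bar X\ge\bar X-1$,
\[
\bar X\,\EE[m(y)\ln m(y)]=\EE[X\ln X]-\bar X\ln\bar X\le\EE[X\ln X-X+1].
\]
The expression $X\ln X-X+1$ vanishes if no colour is chosen. If $z$ is chosen,
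it equals $1$ when $z\sim y$. Otherwise it is at most
$g_z(y)\ln(1+g_z(y))\le g_z(y)\ln(2/q)$. By \eqref{eq:adm} and (b), its
expectation is at most
\[
\frac{5D}n\bigl(1+\ln(2/q)\bigr)\le\frac{10D}n\ln(e/q).
\]
We have $\bar X\ge10/11$ by \eqref{eq:h}, and $w(L(u))\le2$. So the expected
increment of $S_u$ is at most $22D\ln(e/q)/n=0.11(\ln\theta)/n$. There are at
most $n$ rounds, and initially $S_u=2\ln2$. Hence $S_u$ is at most
$2\ln2+0.11\ln\theta$ plus a martingale started at $0$.

It remains to bound the increments. By \eqref{eq:h},
$|m(y)-1|\le2|h(y)|+20D/n$ for $y\in L(u)\cap\Omega$ when $v\ne u$. By (c), $h$
is nonzero on at most $\theta^{16}+1$ colours of $L(u)$. Thus
\[
\sum_{y\in L(u)\cap\Omega}w(y)\,|m(y)-1|
\le2\theta\lambda(\theta^{16}+1)+\frac{40D}n=O(\theta^{20}/n).
\]
On $[0,2\theta\lambda]$ we have $0\le\phi'=O(\ln\theta)$. So both martingales
have increments $O(\theta^{21}/n)$. By the maximal form of Azuma's inequality,
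the probability that either ever moves more than $1/4$ from its initial value is
$\exp(-\Omega(n/\theta^{42}))$. A union bound over $u$ proves the claim, since
$2\ln2+0.11\ln\theta+1/4\le\frac18\ln\theta$ for large $n$.
\end{proof}

The third kind is controlled on average, using property (d).

\begin{claim}\label{cl:D3}
The expected number of vertices declared damaged through (D3) is
$O(n/\theta^5)$.
\end{claim}

\begin{proof}
Consider one round. If $\pi(y)\ne v$, then \eqref{eq:h} and $N>n/\theta^4$ give
\[
\mu(y)-1=h(y)+O(\theta^5/n).
\]
If $\pi(y)=v$, then $\mu(y)-1=-1$ and $h(y)=0$. Every colour has at most one
neighbour in $L(v)$, and its $\omega$-weight is at most $\theta^7/n$. Therefore
$\xi(x)=(Ah)(x)+O(\theta^7/n)$ for all $x\in\Omega$. By (d) and \eqref{eq:adm},
\begin{equation}\label{eq:xi}
\EE\|\xi\|^2\le\frac8n\sum_z\omega_z\|A(g_z-I_z)\|^2+O(\theta^{14}/n)=O(\eps D).
\end{equation}
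Using $h^2\le\theta|h|$ and \eqref{eq:h}, we also obtain
\[
\EE(\mu(y)-1)^2\le\frac1N+\frac{20\theta D}n+O(\theta^{10}/n^2)=O(\theta^4/n).
\]
Hence
\begin{equation}\label{eq:mu}
\EE\|\mu-1\|^2=O(\theta^4).
\end{equation}

Let $\Psi=\sum_x\hat\omega(x)\,\delta(x)^2$, the sum being over all colours. It
starts at $0$ and changes only in Step (ii). By \eqref{eq:mean}, its expected
increment in a round is
\[
\sum_{x\in\Omega}\omega_x\,
\EE\bigl[2\delta(x)(\mu(x)-1)\xi(x)+\mu(x)\xi(x)^2\bigr].
\]
On $\Omega$ we have $|\delta|\le D/2$ and $\mu\le2\theta$. By the
Cauchy--Schwarz inequality, \eqref{eq:xi} and \eqref{eq:mu}, the expected
increment is at most
\[
D\bigl(\EE\|\mu-1\|^2\bigr)^{1/2}\bigl(\EE\|\xi\|^2\bigr)^{1/2}
+2\theta\,\EE\|\xi\|^2
=O\bigl(D^{3/2}\theta^2\eps^{1/2}\bigr)=O\bigl(D^2\theta^{-5}\bigr),
\]
where we used $D\ge1/400$. So the final value of $\Psi$ has expectation
$O(nD^2\theta^{-5})$.

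After a colour is withdrawn, its values $\hat\omega$ and $\delta$ no longer
change. Each vertex satisfying (D3) therefore contributes at least
$\frac18(D/2)^2$ to the final value of $\Psi$. The claim follows.
\end{proof}

By Claims~\ref{cl:D12} and~\ref{cl:D3} and Markov's inequality, the process
aborts with probability $o(1)$. So some run does not abort, and by
Claim~\ref{cl:inv} the cover $H$ has a colouring. This proves
Proposition~\ref{prop:cert}, subject to Proposition~\ref{prop:comp}.

\section{Proof of Proposition \ref{prop:comp}}\label{sec:tech}

Fix an admissible $\omega$. All colours in this section belong to $\Omega$. We
write $G(z,y)=G_{\pi(z)\pi(y)}$. We put $\bar G(z,y)=1$ if $\pi(z)$ and $\pi(y)$
are distinct and non-adjacent, and $\bar G(z,y)=0$ otherwise.

The weight of the walks of length three from $z$ to $y$ is
\begin{equation}\label{eq:K}
K(z,y)=\ip{AI_z}{I_y}=\sum_{(x',x):\ x'\sim x}\omega_{x'}\,\omega_x\,
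I_{x'}(z)\,I_x(y).
\end{equation}
By \eqref{eq:adm}, and because a colour has at most one neighbour in each list,
\begin{equation}\label{eq:Kb}
K(z,y)\le D^2,\qquad \sum_y\omega_yK(z,y)\le D^3,\qquad
\sum_{y\in L(u)}K(z,y)\le D^2\quad(u\in V).
\end{equation}

Let $\mathcal K$ be the set of families $g=(g_z)$ such that
\[
0\le g_z(y)\le\frac{\bar G(z,y)}q,\qquad \sum_z\omega_zg_z(y)\le D,\qquad
g_z(y)=0\ \text{ whenever }K(z,y)\le\eps .
\]
This set is compact and convex, and it contains $0$. Its members satisfy (a) and
(b). They also satisfy (c), because by \eqref{eq:Kb} each list contains at most
$D^2/\eps\le\theta^{16}$ colours $y$ with $K(z,y)>\eps$.

Choose $g\in\mathcal K$ minimising
\[
R=\sum_z\omega_z\|f_z\|^2,\qquad\text{where}\quad f_z=A(I_z-g_z).
\]
We must show that $R\le3\eps Dn$. Put
\[
Y(z,y)=(Af_z)(y)=\ip{f_z}{I_y}.
\]
Since $g\ge0$, we have $Y\le K$. The proof now splits into two claims. The first
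says that $R$ can be large only if large values of $Y$ favour the edges of $G$.

\begin{claim}\label{cl:dual}
There are numbers $t_y\in[\eps,\theta^2]$ such that
$R\le2\eps Dn+\Sigma/q$, where
\[
\Sigma=\sum_{z,y:\ \pi(z)\ne\pi(y)}\omega_z\,\omega_y\,
\bigl(G(z,y)-p\bigr)\bigl(Y(z,y)-t_y\bigr)_+ .
\]
\end{claim}

\begin{proof}
For every $g'\in\mathcal K$, minimality gives
$\sum_z\omega_z\ip{f_z}{A(g'_z-g_z)}\le0$. As $A$ is self-adjoint,
\begin{equation}\label{eq:opt}
R\le\sum_z\omega_z\ip{f_z}{A(I_z-g'_z)}
=\sum_y\omega_y\sum_z\omega_z\,Y(z,y)\bigl(I_z(y)-g'_z(y)\bigr).
\end{equation}

We construct $g'$ for each $y$ separately. Go through the colours $z$ with
$Y(z,y)>\eps$ in decreasing order of $Y(z,y)$, setting
$g'_z(y)=\bar G(z,y)/q$. Stop as soon as $\sum_z\omega_zg'_z(y)$ reaches $D$,
reducing the last value so that the sum is exactly $D$. Set all other values to
zero. Let $t_y$ be the last value of $Y$ used if the sum reaches $D$, and let
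$t_y=\eps$ otherwise. Since $Y\le K\le D^2$, we have $g'\in\mathcal K$ and
$t_y\in[\eps,\theta^2]$.

In both cases $t_y\sum_z\omega_zg'_z(y)\ge(t_y-\eps)D$, and so
\[
\sum_z\omega_zY(z,y)\,g'_z(y)\ \ge\ (t_y-\eps)D
+\frac1q\sum_z\omega_z\,\bar G(z,y)\bigl(Y(z,y)-t_y\bigr)_+ .
\]
On the other side, $\sum_z\omega_zI_z(y)\le D$ and $I_z(y)\le G(z,y)$, so
\[
\sum_z\omega_zY(z,y)\,I_z(y)\ \le\ t_yD
+\sum_z\omega_z\,G(z,y)\bigl(Y(z,y)-t_y\bigr)_+ .
\]
If $\pi(z)=\pi(y)$, then $G(z,y)=\bar G(z,y)=0$. Otherwise
$G(z,y)-\bar G(z,y)/q\le(G(z,y)-p)/q$. Substituting in \eqref{eq:opt} and using
$\sum_y\omega_y\le2n$ proves the claim.
\end{proof}

The sum $\Sigma$ involves the whole cover. We now cut it into pieces that use at
most one colour from each list on either side. Each piece is then described by a
labelling of $V$.

\begin{claim}\label{cl:local}
$\Sigma\le2Dn\,\theta^{14}/B$.
\end{claim}

\begin{proof}
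If $Y(z,y)>t_y$, then $K(z,y)\ge Y(z,y)>\eps$. Hence, for all $z$ and $y$,
\[
\bigl(Y(z,y)-t_y\bigr)_+=K(z,y)\,\Phi\bigl(Y(z,y)-t_y,\ K(z,y)\bigr).
\]
Expanding the first factor by \eqref{eq:K} gives
$\Sigma=\sum_{(x',x):\,x'\sim x}\omega_{x'}\omega_x\,\Sigma_{x',x}$, where
\[
\Sigma_{x',x}=\sum_{\substack{z\sim x',\ y\sim x\\ \pi(z)\ne\pi(y)}}
\omega_z\,\omega_y\bigl(G(z,y)-p\bigr)\,\Phi\bigl(Y(z,y)-t_y,\ K(z,y)\bigr).
\]

Fix $x'$ and $x$. We define a labelling in the Euclidean space
$\mathbb R^\Omega\oplus\mathbb R$, where $\mathbb R^\Omega$ carries the inner
product defined by $\omega$. If $L(u)$ contains a neighbour $z\in\Omega$ of
$x'$, then $z$ is unique, and we put
\[
r_u=n\omega_z/\theta^7,\qquad a_u=(f_z,1),\qquad a'_u=(AI_z,0).
\]
If $L(v)$ contains a neighbour $y\in\Omega$ of $x$, we put
\[
r'_v=n\omega_y/\theta^7,\qquad b_v=(I_y,-t_y),\qquad b'_v=(I_y,0).
\]
All remaining numbers and vectors are zero. By \eqref{eq:adm}, the numbers lie
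in $[0,1]$. Moreover $\|I_y\|^2\le D$, and \eqref{eq:Kb} gives
\[
\|g_z\|^2\le q^{-2}D^3/\eps\le\theta^{19},\qquad
\|f_z\|\le D\bigl(\|I_z\|+\|g_z\|\bigr)\le2\theta^{11}.
\]
So all the vectors have norm at most $B$, and this is indeed a labelling.

For $z,y$ as above we have $\ip{a_u}{b_v}=Y(z,y)-t_y$ and
$\ip{a'_u}{b'_v}=K(z,y)$. The labelling is not a witness, so its matrix $M$
satisfies
\[
\Sigma_{x',x}=\frac{\theta^{14}}{n^2}\sum_{u\ne v}(G_{uv}-p)M_{uv}
\le\frac{\theta^{14}}B .
\]
Finally, $\sum_{x'\sim x}\omega_{x'}\omega_x\le2Dn$ by \eqref{eq:adm}.
\end{proof}

Since $1/q\le\theta$ and $B=\theta^{50}$, the two claims give
\[
R\le2\eps Dn+2Dn\,\theta^{-35}\le3\eps Dn .
\]
This is (d). The proofs of Proposition~\ref{prop:comp},
Proposition~\ref{prop:cert} and Theorem~\ref{thm:main} are complete.

\section{Conclusion}

On a random graph of any density, letting an adversary choose the conflicts on
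every edge increases the number of colours needed by at most a constant factor.
In the central range the randomness of the graph is used only to bound the
degrees and to exclude witnesses. The upper bound therefore holds for every
graph with these two properties. The logarithmic scale comes from
Claim~\ref{cl:D12}: the entropy of a list changes by $O(D\ln(e/q))$ over the
whole process, and this must remain a small multiple of $\ln n$.

We have not tried to optimise the constant, and our argument does not determine
it. It remains open whether $\cdp(G(n,1/2))/\chi(G(n,1/2))$ tends to $1$, as the
corresponding ratio does for list colouring, or whether a well-chosen cover can
keep this ratio bounded away from $1$.

\end{document}
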